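# A Short Correctness Proof for the Generalized OMT Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Optimization Modulo Theories (GOMT) asks for a model of a formula whose objective value is minimal in a given partial order. Tsiskaridze, Barrett, and Tinelli introduced a calculus for this problem and proved it sound. They also proved it terminating and complete under progressive strategies, when the order is well-founded or an external optimizer is used. We give a shorter proof of all these results. Once formulas are read as sets of solutions, two of the three rules change nothing, and the third is justified by one use of transitivity. Both termination results then follow from the observation that the number of pending branches stabilizes. The same proof covers strategies that interleave a solver with an optimizer.

## 1 Introduction

Many applications of Satisfiability Modulo Theories (SMT) [1] need the best model of a formula, and Optimization Modulo Theories (OMT) [6, 9] was developed to find it. OMT procedures differ in their theories, their objectives, and their ways of dividing the search.

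Tsiskaridze, Barrett, and Tinelli [10] brought many of these procedures into one calculus, in the spirit of DPLL($T$) [7]. Their main result is its correctness, stated as four theorems: solution soundness, termination, solution completeness, and completeness of hybrid search. The proof [10, Appendix B] uses six lemmas and a corollary, including three separate inductions over derivations. It then analyzes ordinary and hybrid termination separately. We know of no other proof of these theorems, and we discuss related arguments in Section 5.

We prove all four theorems for the unmodified calculus, with no added hypotheses and without relying on any cited result. The proof is simpler in two ways. First, we compute with sets of solutions instead of entailments between formulas. This leaves one induction with one nontrivial case. Second, we show that an infinite derivation with finitely many splits eventually becomes a linear search. Well-foundedness rules this out, and so does one call to an optimizer during that search.

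**Contributions.** This paper provides:

- a proof of solution soundness from one chain of set equalities;
- one short lemma that yields both ordinary and hybrid termination; and
- an extension of hybrid completeness to strategies that call the optimizer only occasionally.

Section 2 fixes notation, and Section 3 recalls the GOMT problem. Section 4 describes the calculus and proves it correct, with all proofs given in full in Section 4.3. Section 5 compares the argument with earlier ones, and Section 6 concludes. Appendix A contains examples.

## 2 Background

We work in many-sorted first-order logic over a fixed theory $\mathcal T$. All interpretations are $\mathcal T$-interpretations that assign a value to each variable. Satisfiability and entailment ($\models$) are relative to $\mathcal T$. The value of a term $t$ in an interpretation $\mathcal I$ is $t^{\mathcal I}$. We use set notation for classes of interpretations.

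Concatenation of finite sequences is written $\circ$, and the empty sequence is $()$. A *strict partial order* is an irreflexive, transitive relation. Such an order $\prec$ is *well-founded* over $A$ if there are no $a_0,a_1,\ldots\in A$ with $a_{i+1}\prec a_i$ for all $i$.

## 3 Generalized Optimization Modulo Theories

The numbered definitions in this section and the next are those of [10].

**Definition 1 (GOMT).** A *GOMT problem* $\mathcal{GO}=\langle t,\prec,\phi\rangle$ consists of a term $t$, a strict partial order $\prec$ on the values of its sort that is definable in $\mathcal T$, and a formula $\phi$.

- A *solution* is an interpretation that satisfies $\phi$.
- A solution $\mathcal J$ *dominates* a solution $\mathcal I$ if $t^{\mathcal J}\prec t^{\mathcal I}$.
- A solution is *optimal* if no solution dominates it.

As in [10], we fix a problem with $\phi$ satisfiable and let $A_t=\{t^{\mathcal I}\mid \mathcal I\models\phi\}$. For a formula $\psi$, a finite sequence $\tau$ of formulas, and a solution $\mathcal I$, we write

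$$
[\psi]=\{\mathcal J\mid \mathcal J\models\phi\wedge\psi\},\qquad
[\tau]=\bigcup_{\psi\in\tau}[\psi],\qquad
{\downarrow}\mathcal I=\{\mathcal J\mid \mathcal J\text{ dominates }\mathcal I\}.
$$

Thus, $\mathcal I$ is optimal exactly when ${\downarrow}\mathcal I=\emptyset$. By transitivity of $\prec$,

$$
\mathcal I'\in{\downarrow}\mathcal I
\quad\text{implies}\quad
{\downarrow}\mathcal I\cap{\downarrow}\mathcal I'={\downarrow}\mathcal I'. \tag{1}
$$

*Example 1.* Minimize the integer pair $(x,y)$ in the componentwise (Pareto) order, subject to $x\ge0\wedge y\ge0\wedge x+y\ge2$. Identifying solutions with pairs, we have ${\downarrow}(1,2)=\{(0,2),(1,1)\}$. The optimal solutions are $(0,2)$, $(1,1)$, and $(2,0)$.

## 4 The GOMT Calculus

The calculus maintains a current solution and a list of branches in which to look for a better one.

**Definition 2 (Solve and Better).** The function $\mathrm{Solve}$ maps a satisfiable formula to one of its models and an unsatisfiable formula to $\bot$. The function $\mathrm{Better}$ maps each solution $\mathcal I$ to a formula with $[\mathrm{Better}(\mathcal I)]={\downarrow}\mathcal I$.

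**Definition 3 (State).** A *state* $\langle\mathcal I,\Delta,\tau\rangle$ consists of an interpretation, a formula, and a finite sequence of formulas called *branches*. The *initial state* has $\mathcal I=\mathrm{Solve}(\phi)$, $\Delta=\mathrm{Better}(\mathcal I)$, and $\tau=(\Delta)$.

### 4.1 Derivation Rules

Each rule in Figure 1 acts on a state $\langle\mathcal I,\Delta,\tau\rangle$ in which $\tau=(\psi)\circ\rho$ is nonempty. We call $\psi$ the *top branch*.

| Rule | Premise | Next state |
|---|---|---|
| F-Split | $\phi\models\psi\Leftrightarrow(\psi_1\vee\dots\vee\psi_k)$, with $k\ge1$ | $\langle\mathcal I,\ \Delta,\ (\psi_1,\dots,\psi_k)\circ\rho\rangle$ |
| F-Sat | $\mathrm{Solve}(\phi\wedge\psi)=\mathcal I'\ne\bot$ | $\langle\mathcal I',\ \Delta',\ (\Delta')\rangle$, with $\Delta'=\Delta\wedge\mathrm{Better}(\mathcal I')$ |
| F-Close | $\mathrm{Solve}(\phi\wedge\psi)=\bot$ | $\langle\mathcal I,\ \Delta\wedge\neg\psi,\ \rho\rangle$ |

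**Fig. 1.** The three rules of [10].

A rule *applies* when its premise holds and it changes the state. A state to which no rule applies is *saturated*. A *derivation* is a finite or infinite sequence of states that begins with the initial state and proceeds by rule applications.

### 4.2 Search Strategies

A strategy chooses the next rule application or halts.

**Linear search:** F-Split is never used, so there is at most one branch.

**Hybrid search:** F-Sat may call a procedure $\mathrm{Optimize}$ in place of $\mathrm{Solve}$. When $[\psi]\neq\emptyset$, this procedure returns a solution $\mathcal I'$ that is optimal within the top branch:

$$
\mathcal I'\in[\psi]\qquad\text{and}\qquad[\psi]\cap{\downarrow}\mathcal I'=\emptyset. \tag{2}
$$

If $[\psi]$ is nonempty but has no such member, the problem is *unbounded along* $\psi$, and the call fails.

From now on, each F-Sat step of a derivation may use either procedure. In both cases, the step selects a member of $[\psi]$.

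### 4.3 Correctness

We first show that the branches always hold exactly the solutions that dominate the current one.

**Lemma 1 (Invariant).** *Every state $\langle\mathcal I,\Delta,\tau\rangle$ of a derivation satisfies $\mathcal I\models\phi$ and*

$$[\tau]=[\Delta]={\downarrow}\mathcal I.$$

*Proof.* The claim holds initially by Definitions 2 and 3. We check that each rule preserves it.

The premise of F-Split says that $[\psi]=[\psi_1]\cup\dots\cup[\psi_k]$, and that of F-Close says that $[\psi]=\emptyset$. So neither rule changes $\mathcal I$, $[\Delta]$, or $[\tau]$.

F-Sat selects $\mathcal I'\in[\psi]\subseteq[\tau]={\downarrow}\mathcal I$ and sets $\tau'=(\Delta')$. Hence $\mathcal I'\models\phi$ and, by (1),

$$
[\tau']=[\Delta']=[\Delta]\cap[\mathrm{Better}(\mathcal I')]={\downarrow}\mathcal I\cap{\downarrow}\mathcal I'={\downarrow}\mathcal I'. \qquad\square
$$

**Theorem 1 (Solution Soundness).** *If a derivation reaches a saturated state $\langle\mathcal I,\Delta,\tau\rangle$, then $\mathcal I$ is an optimal solution.*

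*Proof.* If $\tau$ had a top branch $\psi$, then F-Split would apply with $k=2$ and $\psi_1=\psi_2=\psi$. So $\tau=()$. By Lemma 1, $\mathcal I$ is a solution with ${\downarrow}\mathcal I=[\tau]=\emptyset$. $\square$

Splitting can go on forever, so termination requires a condition on the strategy.

**Definition 4 (Progressive).** A strategy is *progressive* if it halts only in saturated states and each of its derivations has finitely many F-Split steps.

The next lemma describes the only way in which such a strategy can diverge.

**Lemma 2 (Linear Tail).** *An infinite derivation with finitely many F-Split steps has a tail in which every step is an F-Sat step from a state with $[\psi]={\downarrow}\mathcal I$.*

*Proof.* Once splitting has stopped, the length of $\tau$ cannot grow: F-Close lowers it by one, and F-Sat takes it from a positive value to $1$. The length is therefore eventually constant. From then on, every step is an F-Sat step from a state with $\tau=(\psi)$, and Lemma 1 gives $[\psi]={\downarrow}\mathcal I$. $\square$

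**Theorem 2 (Termination).** *Suppose $\prec$ is well-founded over $A_t$. Then each derivation generated by a progressive strategy ends in a saturated state.*

*Proof.* If the derivation were infinite, every step in the tail from Lemma 2 would replace $\mathcal I$ by a member of ${\downarrow}\mathcal I$. The values of $t$ would form an infinite descending chain in $A_t$. So the strategy halts, and by Definition 4 it does so in a saturated state. $\square$

**Theorem 3 (Solution Completeness).** *Suppose $\prec$ is well-founded over $A_t$. Then each derivation generated by a progressive strategy ends in a saturated state whose solution is optimal.*

*Proof.* Apply Theorem 1 to the final state given by Theorem 2. $\square$

With an optimizer, the same lemma applies to orders that are not well-founded.

**Theorem 4 (Hybrid Completeness).** *Suppose the problem is unbounded along no branch, so that no call to $\mathrm{Optimize}$ fails. If a progressive strategy uses $\mathrm{Optimize}$ in every F-Sat step, then each derivation it generates ends in a saturated state whose solution is optimal.*

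*Proof.* Suppose the derivation is infinite. In the tail from Lemma 2, take a step that calls $\mathrm{Optimize}$. It returns some $\mathcal I'\in[\psi]={\downarrow}\mathcal I$, and (1) and (2) give

$$
{\downarrow}\mathcal I'={\downarrow}\mathcal I\cap{\downarrow}\mathcal I'=[\psi]\cap{\downarrow}\mathcal I'=\emptyset.
$$

But the next step of the tail selects a member of ${\downarrow}\mathcal I'$, a contradiction. So the derivation is finite. Its last state is saturated by Definition 4, and Theorem 1 applies. $\square$

These are Theorems 1–4 of [10]. There, Theorems 3 and 4 also assume that an optimal solution exists, an assumption that is not needed.

Interleaving $\mathrm{Solve}$ with $\mathrm{Optimize}$ is proposed in [10, Section 4.2], but lies outside the hybrid completeness theorem stated there. The proof above covers it as well.

**Corollary 1 (Interleaving).** *Theorem 4 remains true if F-Sat steps may use either procedure, provided that the strategy never makes infinitely many consecutive F-Sat steps with $\mathrm{Solve}$.*

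*Proof.* The tail from Lemma 2 would still contain a call to $\mathrm{Optimize}$, and the proof of Theorem 4 uses only one. $\square$

## 5 Related Work

The *original proof* [10, Appendix B] is the closest earlier work, and the facts collected in our Lemma 1 all appear there. That $\mathcal I\models\phi$ is its Lemma 1. The equalities $[\tau]=[\Delta]$ and $[\Delta]={\downarrow}\mathcal I$ are its Lemmas 4 and 5. Each has its own induction, and the second relies on a third induction (its Lemma 3), for nine rule cases in total. Our contribution is to replace these by one calculation with sets, which also removes the need to treat the two directions of an equivalence separately.

For termination, that proof bounds the uses of each rule in turn in the well-founded case. In the hybrid case, it follows the possible rule sequences after the last split. We take from it the idea of looking past the last split. Waiting until the length of $\tau$ is constant then replaces both analyses.

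*Iterated improvement* under a partial order predates GOMT. Examples include the guided improvement algorithm for Pareto optimization [8], satisfiability with qualitative preferences [3], and preferences in answer set programming [2]. The descending-chain argument in Theorem 2 is the standard one for such loops.

*Branch-and-bound calculi* have been proved correct for integer programming modulo theories [5] and, in Isabelle/HOL, for optimizing CDCL [4]. The principle that open branches cover all remaining improvements is standard in branch and bound, and it is explicit in [5]. For linear rational costs, Sebastiani and Tomasi [9] avoid divergence by interleaving binary-search steps with linear-search steps. Corollary 1 uses a fairness condition in the same spirit.

## 6 Conclusion and Future Work

The correctness of the GOMT calculus rests on two facts: (i) the branches hold exactly the solutions that dominate the current one; and (ii) a derivation that stops splitting either ends or becomes a linear search. Together, they give all four theorems of [10] and the extension to interleaved strategies.

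A natural next step is to check the argument in a proof assistant. Another is to adapt the invariant to a calculus that enumerates all optimal solutions, an extension suggested in [10].

## A Examples

*Example 2 (A Pareto derivation).* We solve the problem of Example 1, starting from $(2,2)$. The first step splits $\Delta$ into $\Delta\wedge x\le0\wedge y\le1$, $\;\Delta\wedge x\le1$, and $\Delta\wedge x\ge2$. The table shows each branch as its set of solutions.

| Step | $\mathcal I$ | Branches |
|---|---|---|
| Initial | $(2,2)$ | $\{(0,2),(1,1),(1,2),(2,0),(2,1)\}$ |
| F-Split | $(2,2)$ | $\emptyset$; $\{(0,2),(1,1),(1,2)\}$; $\{(2,0),(2,1)\}$ |
| F-Close | $(2,2)$ | $\{(0,2),(1,1),(1,2)\}$; $\{(2,0),(2,1)\}$ |
| F-Sat | $(1,2)$ | $\{(0,2),(1,1)\}$ |
| F-Sat | $(1,1)$ | $\emptyset$ |
| F-Close | $(1,1)$ | none |

In every row, the union of the branches is ${\downarrow}\mathcal I$. The first F-Sat step discards the optimal solution $(2,0)$. This agrees with Lemma 1, since $(2,0)$ does not dominate $(1,2)$.

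*Example 3 (Divergence).* Minimize a real variable $x$ subject to $x\ge0$, starting from $x=1$. If $\mathrm{Solve}$ always returns half the current value, linear search runs forever. So well-foundedness cannot be dropped from Theorem 2.

Hybrid search can also diverge if splitting never stops. At value $c>0$, split the sole branch $\psi$ into $(x=c/2,\ \psi)$ and apply F-Sat with $\mathrm{Optimize}$. Both branches have a minimum, yet the new value is $c/2$ and the process repeats. So Theorem 4 needs its restriction on F-Split.
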